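\documentclass[letterpaper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Asm}[Thm]{Assumption}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\newcommand{\cfa}{c^{\forall}}
\newcommand{\cex}{c^{\exists}}
\newcommand{\res}{\mathord{\restriction}}

\begin{document}

\title{Continuum many simple cardinal invariants by ccc forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of Kellner's theorem that the slalom covering
  numbers can take continuum many prescribed values. The forcing is ccc,
  and CH is not needed.
\end{abstract}
\maketitle

\section{Introduction}

Consider a product $\prod_{n}f(n)$ of finite sets, and try to cover it with
smaller products $\prod_n B(n)$, where $|B(n)|<g(n)<f(n)$. By
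diagonalization, countably many will not do. The number that is needed is a
cardinal characteristic, called $\cfa(f,g)$. In the classification of
Blass~\cite{Blass} it is of the simplest kind, namely $\Pi^0_1$.

Goldstern and Shelah~\cite{GS} forced $\aleph_1$ many of these numbers to
be different. Kellner~\cite{K} reached continuum many, by proving:
\begin{quote}
  Suppose CH. Let $\mu=\mu^{\aleph_0}$, and let
  $\kappa_\epsilon=\kappa_\epsilon^{\aleph_0}<\mu$ ($\epsilon\in\mu$) be
  infinite cardinals. In some cardinal preserving extension,
  $2^{\aleph_0}=\mu$ and each $\kappa_\epsilon$ has the form
  $\cfa(f_\epsilon,g_\epsilon)$.
\end{quote}
He uses a countable support construction, in which Sacks reals determine
the parameters of a family of tree forcings. The proof goes through pure
decision, fusion, and continuous and rapid reading of names. Kellner and
Shelah~\cite{KS} later included the related numbers $\cex(f,g)$, and
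Cardona, Klausner and Mej\'{\i}a~\cite{CKM} treated six types of
characteristics at once. Both papers use more elaborate creature forcings.

In this paper we prove the following, using none of these tools:
\begin{quote}
  Kellner's theorem holds without CH, and the forcing can be chosen ccc.
\end{quote}
A ccc construction allows us to enlarge the continuum first, so the
parameters can be read off an almost disjoint family in the ground model.
For each $\epsilon$ we add Cohen reals $\eta_\alpha$, indexed by a set
$I_\epsilon$ of size $\kappa_\epsilon$. Then, $\omega_1$ many times, we add
a slalom for each $a$ in a cofinal family of countable subsets of
$I_\epsilon$. This slalom collects reals whose names mention no index in
$I_\epsilon\setminus a$. The upper bound for $\cfa(f_\epsilon,g_\epsilon)$
is then a density argument. For the lower bound we take a condition that
puts $\eta_\alpha$ into a slalom, and amalgamate so many copies of it that
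the slalom overflows.

The ingredients have the following origins. The iterands are variants of
localization forcing (see~\cite{BJ}). Iterations that start with Cohen
reals and continue with forcings of partial memory, and the use of their
symmetries, go back at least to Shelah~\cite{Sh}. Supports and
transpositions are used as in Cohen's symmetric models (see~\cite{J}). Our
counting (pigeonhole below a given level, fast growth above it) is adapted
from~\cite{GS,K}. Kamo and Osuga~\cite{KO} and Brendle and
Mej\'{\i}a~\cite{BM} used finite support iterations, with related
counting, to separate many numbers $\cex(f,g)$ and many of the duals of
$\cfa(f,g)$, respectively. To get continuum many they need a weakly
inaccessible cardinal.

Our forcing, unlike those of~\cite{K,KS,CKM}, is not
$\omega^\omega$-bounding, and we do not reprove the results
of~\cite{KS,CKM} on other characteristics. We only assume textbook facts
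about ccc forcing and automorphisms~\cite{J}, which we state where they are
used.

\section{The theorem and the forcing}

\begin{Def}
  Let $f,g\in\omega^\omega$ satisfy $0<g(n)<f(n)$ for all $n$. We write
  $\prod f$ for $\prod_{n\in\omega}f(n)$.
  \begin{itemize}
    \item An $(f,g)$-slalom is a sequence $B$ of sets $B(n)\subseteq f(n)$
      with $|B(n)|<g(n)$.
    \item $B$ captures $x\in\prod f$ if $x(n)\in B(n)$ for all $n$.
    \item $\cfa(f,g)$ is the least number of $(f,g)$-slaloms needed to
      capture all elements of $\prod f$.
  \end{itemize}
\end{Def}

\begin{Thm}\label{thm:main}
  Let $\mu=\mu^{\aleph_0}$ and
  $\kappa_\epsilon=\kappa_\epsilon^{\aleph_0}\leq\mu$ ($\epsilon\in\mu$) be
  infinite cardinals. Then some ccc forcing notion forces, for suitable
  names $f_\epsilon,g_\epsilon$, that $2^{\aleph_0}=\mu$ and that
  $\cfa(f_\epsilon,g_\epsilon)=\kappa_\epsilon$ for every $\epsilon\in\mu$.
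\end{Thm}

To get continuum many different values, choose $\mu=\beth_\mu$ of
uncountable cofinality and $\kappa_\epsilon=\beth_{\epsilon+1}$.

We first prepare the ground model. Fix pairwise disjoint sets $I_\epsilon$
of size $\kappa_\epsilon$, and let $C_\epsilon$ be the set of countably
infinite subsets of $I_\epsilon$. Now add $\mu$ Cohen reals. This forces
$2^{\aleph_0}=\mu$, and by ccc every new countable subset of $I_\epsilon$
is contained in an old one. A two-step iteration of ccc forcings is ccc, so
it is enough to find a ccc forcing as required over this extension. We
take it as our ground model, and use only the following about it:

\begin{Asm}\label{asm}
  $2^{\aleph_0}=\mu$, and for $\epsilon\in\mu$ we have:
  \begin{itemize}
    \item infinite sets $A_\epsilon\subseteq\omega$, any two of which have
      finite intersection;
    \item pairwise disjoint sets $I_\epsilon$ with
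      $\aleph_1\leq|I_\epsilon|=\kappa_\epsilon\leq\mu$;
    \item a family $C_\epsilon$ of $\kappa_\epsilon$ many countably
      infinite subsets of $I_\epsilon$, closed under finite changes within
      $I_\epsilon$, such that every countable subset of $I_\epsilon$ is
      contained in a member of $C_\epsilon$.
  \end{itemize}
  We set $I=\bigcup_{\epsilon\in\mu}I_\epsilon$ and
  $C=\bigcup_{\epsilon\in\mu}C_\epsilon$.
\end{Asm}

From now on, $f$, $g$ and $h$ are given by the recursion
\[
  h(n)=\prod_{i<n}f(i),\qquad g(n)=n\cdot h(n)+2,\qquad
  f(n)=2\cdot g(n)\cdot h(n)^n.
\]
So $g(n)\geq n+2$, and
\begin{equation}\label{eq:growth}
  f(m)/h(m)^m>g(m),\qquad m\cdot f(m)<g(n)\quad\text{for all }m<n.
\end{equation}
Let $f_\epsilon$ and $g_\epsilon$ be the compositions of $f$ and $g$ with
the increasing enumeration of $A_\epsilon$. Using this enumeration, we
regard an $(f_\epsilon,g_\epsilon)$-slalom as a sequence
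$(B(n))_{n\in A_\epsilon}$ with $B(n)\subseteq f(n)$ and $|B(n)|<g(n)$, and
say that it captures $x\in\prod f$ if $x(n)\in B(n)$ for all
$n\in A_\epsilon$. We also identify $B$ with the subset
$\{(n,k):\, k\in B(n)\}$ of $\omega\times\omega$.

\begin{Def}
  $X\subseteq\prod f$ is $\epsilon$-narrow if
  $|\{x(n):\, x\in X\}|<g(n)$ for all $n\in A_\epsilon$.
\end{Def}

Thus $\cfa(f_\epsilon,g_\epsilon)$ is the least number of $\epsilon$-narrow
sets with union $\prod f$. Singletons are $\epsilon$-narrow, and a set is
$\epsilon$-narrow iff all its finite subsets are.

A condition will consist of a Cohen condition and finitely many promises.
The promise $(\gamma,a,\tau)$ says: ``$\tau$ belongs to the narrow set with
index $(\gamma,a)$''.

\begin{Def}\label{def:P}
  By recursion on $\gamma\leq\omega_1$ we define forcing notions
  $P_\gamma$. Conditions are finite sets, and $q\leq p$ means
  $q\supseteq p$. Along the way we assign to every condition, small name
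  and promise $y$ a countable set $\supp(y)\subseteq I$, its support.
  \begin{enumerate}
    \item $P_0$ consists of the finite partial functions $p$ from
      $I\times\omega$ to $\omega$ with $p(\alpha,n)<f(n)$. Here $\supp(p)$
      is the set of $\alpha$ such that some $(\alpha,n)$ is in $\dom(p)$.
    \item A small $P_\gamma$-name is a countable set of pairs
      $(\check z,p)$ with $z\in\omega\times\omega$ and $p\in P_\gamma$. Its
      support is the union of the supports of these $p$.
    \item\label{item:promise}
      For $\gamma<\omega_1$, a $\gamma$-promise is a triple
      $(\gamma,a,\tau)$ such that $\tau$ is a small $P_\gamma$-name,
      $P_\gamma$ forces $\tau\in\prod f$, and for some $\epsilon$,
      \[
        a\in C_\epsilon\quad\text{and}\quad
        \supp(\tau)\cap I_\epsilon\subseteq a.
      \]
      Its support is $a\cup\supp(\tau)$.
    \item For a finite set $r$ of $\gamma$-promises, set
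      $r(a)=\{\tau:\,(\gamma,a,\tau)\in r\}$. In a $P_\gamma$-extension,
      $r$ is called valid if for all $\epsilon\in\mu$ and
      $a\in C_\epsilon$, the interpretations of the names in $r(a)$ form an
      $\epsilon$-narrow set.
    \item $P_{\gamma+1}$ consists of the sets $p\cup r$, where $r$ is a
      finite set of $\gamma$-promises and $p\in P_\gamma$ forces that $r$
      is valid. We set
      $\supp(p\cup r)=\supp(p)\cup\bigcup_{t\in r}\supp(t)$.
    \item If $\gamma$ is a limit, then
      $P_\gamma=\bigcup_{\delta<\gamma}P_\delta$.
  \end{enumerate}
  We set $P=P_{\omega_1}$. For $\alpha\in I$, $\eta_\alpha$ is the
  canonical $P_0$-name of the element of $\prod f$ added at $\alpha$.
\end{Def}

For $p\in P$, let $p\res\gamma\in P_\gamma$ be the result of removing from
$p$ all $\delta$-promises with $\delta\geq\gamma$. In particular, $p\res0$
is the Cohen part of $p$.

\section{Preservation of cardinals,
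  $\cfa(f_\epsilon,g_\epsilon)\leq\kappa_\epsilon$}

\begin{Lem}\label{lem:ccc}
  $P$ is ccc, and each $P_\gamma$ is a complete subforcing of $P$. Every
  $P$-name for a subset of $\omega\times\omega$ is forced to be equal to a
  small name, and $P$ forces $2^{\aleph_0}=\mu$.
\end{Lem}

\begin{proof}
  Let $Q_\gamma$ be the $P_\gamma$-name for the set of valid finite sets of
  $\gamma$-promises, ordered by reverse inclusion. The elements of
  $Q_\gamma$ lie in the ground model, so $p\cup r\mapsto(p,\check r)$ is a
  dense embedding of $P_{\gamma+1}$ into $P_\gamma*Q_\gamma$. At limits we
  took direct limits. So, up to dense embeddings, $P$ is the finite support
  iteration of the Cohen forcing $P_0$ followed by the $Q_\gamma$. In a
  finite support iteration the initial segments are complete subforcings,
  and ccc is preserved. So we have to see that $Q_\gamma$ is ccc in any
  $P_\gamma$-extension $V[G]$.

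  $Q_\gamma$ is the finite support product of the forcings $Q_{\gamma,a}$
  ($a\in C$), where $Q_{\gamma,a}$ uses only promises with middle entry
  $a$. Classify $r\in Q_{\gamma,a}$ by the number $k=|r|$ and the set
  $\{\tau[G]\res 2k:\,\tau\in r(a)\}$. There are countably many classes.
  The union of two conditions from one class is valid: at a level $n<2k$
  both give the same values, and at a level $n\geq2k$ there are at most
  $2k<g(n)$ values altogether. So $Q_{\gamma,a}$ is $\sigma$-linked, and a
  finite support product of $\sigma$-linked forcings is ccc.

  By ccc, the usual nice names for subsets of $\omega\times\omega$ are
  small. Since $|I|=|C|=\mu=\mu^{\aleph_0}$, induction on $\gamma$ shows
  that there are at most $\mu$ conditions in $P_\gamma$ and at most $\mu$
  small $P_\gamma$-names. So the continuum remains $\mu$.
\end{proof}

\begin{Lem}\label{lem:upper}
  $\cfa(f_\epsilon,g_\epsilon)\leq\kappa_\epsilon$ holds in every
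  $P$-extension $V[G]$.
\end{Lem}

\begin{proof}
  For $\gamma<\omega_1$ and $a\in C_\epsilon$, set
  \[
    X_{\gamma,a}=\{\tau[G]:\,(\gamma,a,\tau)\in p\text{ for some }p\in G\}.
  \]
  Any finitely many of these promises lie in a single $p\in G$, so
  $X_{\gamma,a}$ is $\epsilon$-narrow. There are at most
  $\aleph_1\cdot\kappa_\epsilon=\kappa_\epsilon$ such sets. We show by
  density that they cover $\prod f$.

  Let $p\in P$, and let $\tau$ be a small name that $P$ forces to be in
  $\prod f$. Choose $a\in C_\epsilon$ containing
  $\supp(\tau)\cap I_\epsilon$. Choose $\gamma<\omega_1$ such that
  $P_\gamma$ contains $p$ and the countably many conditions occurring in
  $\tau$. As $P_\gamma$ is a complete subforcing, it forces
  $\tau\in\prod f$. So $(\gamma,a,\tau)$ is a $\gamma$-promise. Since
  singletons are narrow, $p\cup\{(\gamma,a,\tau)\}$ is a condition, and it
  forces $\tau\in X_{\gamma,a}$.
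\end{proof}

\section{Copies of a condition,
  $\cfa(f_\epsilon,g_\epsilon)\geq\kappa_\epsilon$}

Let $\pi$ be a transposition of two elements of the same $I_\epsilon$. We
let $\pi$ act on the elements of conditions, on conditions, and on small
names, by the recursion
\begin{align*}
  \pi((\alpha,n),k)&=((\pi(\alpha),n),k), &
  \pi(\gamma,a,\tau)&=(\gamma,\pi[a],\pi\tau),\\
  \pi p&=\{\pi t:\, t\in p\}, &
  \pi\tau&=\{(\check z,\pi p):\,(\check z,p)\in\tau\}.
\end{align*}

\begin{Lem}\label{lem:auto}
  $\pi$ is an automorphism of each $P_\gamma$. If $y$ is a condition, a
  small name or a promise, then so is $\pi y$, and:
  \begin{itemize}
    \item $\pi\pi y=y$ and $\supp(\pi y)=\pi[\supp(y)]$.
    \item If $\pi$ fixes $\supp(y)$ pointwise, then $\pi y=y$.
  \end{itemize}
\end{Lem}

\begin{proof}
  We use induction on $\gamma$. The case $\gamma=0$ and the limits are
  clear. Assume the lemma for the conditions of $P_\gamma$. Then it holds
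  for small $P_\gamma$-names. As for any automorphism, $p$ forces
  $\varphi(\tau_1,\dots,\tau_k)$ iff $\pi p$ forces
  $\varphi(\pi\tau_1,\dots,\pi\tau_k)$, where $\varphi$ may have ground
  model parameters. Moreover, $\pi$ maps every $I_{\epsilon'}$ and every
  $C_{\epsilon'}$ onto itself. So $\pi$ maps $\gamma$-promises to
  $\gamma$-promises, and $p$ forces that $r$ is valid iff $\pi p$ forces
  that $\pi r=\{\pi t:\,t\in r\}$ is valid. Hence $\pi$ maps $P_{\gamma+1}$
  to itself, and it preserves inclusion. The two items pass directly from
  names to promises and then to conditions. In particular, $\pi$ is its own
  inverse on $P_{\gamma+1}$.
\end{proof}

We now come to the main point: a slalom cannot capture a Cohen real that
its name does not mention.

\begin{Lem}\label{lem:main}
  Let $B$ be a small $P$-name and $\alpha\in I_\epsilon\setminus\supp(B)$.
  Then no condition forces that $B$ is an $(f_\epsilon,g_\epsilon)$-slalom
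  capturing $\eta_\alpha$.
\end{Lem}

\begin{proof}
  Suppose that $p$ forces this. Since $p$ is finite and the sets
  $A_{\epsilon'}$ are almost disjoint, there is an $m\in A_\epsilon$ such
  that:
  \begin{itemize}
    \item $|p|\leq m$ and $\dom(p\res0)\subseteq I\times m$.
    \item If $\epsilon'\neq\epsilon$ and there is a promise
      $(\gamma,a,\tau)\in p$ with $a\in C_{\epsilon'}$, then
      $m\notin A_{\epsilon'}$.
  \end{itemize}

  {\bf The copies:}
  Choose distinct $\alpha_j\in I_\epsilon$ ($j<f(m)$) outside the countable
  set $\{\alpha\}\cup\supp(p)\cup\supp(B)$. Let $\pi_j$ exchange $\alpha$
  and $\alpha_j$, and set $p_j=\pi_jp$. By Lemma~\ref{lem:auto},
  \begin{equation}\label{eq:supp}
    \supp(p_j)\text{ contains neither $\alpha$ nor any $\alpha_i$ with }
    i\neq j.
  \end{equation}
  Also $\pi_jB=B$ and $\pi_j\eta_\alpha=\eta_{\alpha_j}$, so
  \begin{equation}\label{eq:forces}
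    p_j\text{ forces }\eta_{\alpha_j}(m)\in B(m)\text{ and }|B(m)|<g(m).
  \end{equation}
  We will show by induction on $\gamma\leq\omega_1$:
  \begin{quote}
    $(*)_\gamma$ There are $q\in P_\gamma$ and $W\subseteq f(m)$ with
    $|W|\geq f(m)/h(m)^{|p\res\gamma|}$ such that, for all $j\in W$,
    $q\leq p_j\res\gamma$ and $((\alpha_j,m),j)\in q$.
  \end{quote}
  This is enough. For $\gamma=\omega_1$, \eqref{eq:growth} gives
  $|W|>g(m)$, while by~\eqref{eq:forces} $q$ forces $W\subseteq B(m)$ and
  $|B(m)|<g(m)$, a contradiction.

  {\bf Start and limits:}
  For $\gamma=0$, take $W=f(m)$ and
  \[
    q=\bigcup_{j<f(m)}\bigl(p_j\res0\cup\{((\alpha_j,m),j)\}\bigr).
  \]
  This is in $P_0$, because $p_j\res0$ is just $p\res0$ with the entries at
  $\alpha$ moved to the unused index $\alpha_j$, and it has no entries at
  level $m$. For a limit $\gamma$, use the witnesses for some
  $\delta<\gamma$ with $p\res\delta=p\res\gamma$.

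  {\bf Successors:}
  Let $q$ and $W$ witness $(*)_\gamma$. Let $r$ be the set of
  $\gamma$-promises in $p$. Then $r_j=\pi_jr$ is the set of
  $\gamma$-promises in $p_j$, and $q$ forces that $r_j$ is valid for each
  $j\in W$.

  Strengthen $q$ within $P_\gamma$ so that it decides $(\pi_j\tau)\res m$
  for all $j\in W$ and $(\gamma,a,\tau)\in r$. Each of these sequences has
  $h(m)$ possible values. So there is a $W'\subseteq W$ with
  $|W'|\geq|W|/h(m)^{|r|}$ such that, for each $(\gamma,a,\tau)\in r$, the
  value of $(\pi_j\tau)\res m$ is the same for all $j\in W'$. Set
  $r'=\bigcup_{j\in W'}r_j$. We claim that $q$ forces $r'$ to be valid.
  Then $q\cup r'$ and $W'$ witness $(*)_{\gamma+1}$.

  So fix $\epsilon'$ and $a\in C_{\epsilon'}$ with $r'(a)\neq\emptyset$. We
  check that $q$ forces $r'(a)$ to be $\epsilon'$-narrow. We know this for
  each single $r_j(a)$ with $j\in W'$.

  {\bf Case A:} $\epsilon'\neq\epsilon$.\\
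  All $\pi_j$ fix $a$, so $r_j(a)=\{\pi_j\tau:\,\tau\in r(a)\}$. In
  particular $r(a)\neq\emptyset$, and therefore $m\notin A_{\epsilon'}$.
  Let $n\in A_{\epsilon'}$. If $n<m$, then $q$ forces that the sets
  $r_j(a)$ ($j\in W'$) all give the same values at $n$, so their union
  gives fewer than $g(n)$ values. If $n>m$, then
  $|r'(a)|\leq m\cdot f(m)<g(n)$ by~\eqref{eq:growth}.

  {\bf Case B:} $\epsilon'=\epsilon$, and $a$ contains some $\alpha_i$.\\
  By~\eqref{eq:supp}, $r_j(a)$ is empty for $j\neq i$. So $i\in W'$ and
  $r'(a)=r_i(a)$.

  {\bf Case C:} $\epsilon'=\epsilon$, and $a$ contains no $\alpha_i$.\\
  Let $t=(\gamma,a,\tau)$ be in some $r_j$. Then $\alpha\notin a$
  by~\eqref{eq:supp}, and $\supp(t)\cap I_\epsilon=a$ by
  Definition~\ref{def:P}(\ref{item:promise}). So every $\pi_i$ fixes $t$,
  and $t=\pi_i\pi_jt\in\pi_ir=r_i$ for every $i$. Hence the sets $r_j(a)$
  all coincide, and $r'(a)$ is equal to each of them.
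\end{proof}

\begin{Lem}\label{lem:lower}
  $\cfa(f_\epsilon,g_\epsilon)\geq\kappa_\epsilon$ holds in every
  $P$-extension.
\end{Lem}

\begin{proof}
  Otherwise there are $\lambda<\kappa_\epsilon$, small names $B_i$
  ($i<\lambda$) and a condition $p$ forcing that the $B_i$ are
  $(f_\epsilon,g_\epsilon)$-slaloms and that each element of $\prod f$ is
  captured by one of them. Supports are countable and $\kappa_\epsilon$ is
  uncountable, so some $\alpha\in I_\epsilon$ lies in no $\supp(B_i)$. For
  some $i$, some $q\leq p$ forces that $B_i$ captures $\eta_\alpha$. This
  contradicts Lemma~\ref{lem:main}.
\end{proof}

Lemmas~\ref{lem:ccc}, \ref{lem:upper} and~\ref{lem:lower} prove
Theorem~\ref{thm:main}.

\end{document}
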